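\documentclass[10pt,reqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[mathscr]{eucal}

\newcommand{\integers}{\mathbf Z}
\newcommand{\reals}{\mathbf R}
\newcommand{\Cx}{\mathbf C^{\times}}
\newcommand{\Spc}{\textnormal{\textsf{Spc}}}
\newcommand{\DGCat}{\textnormal{\textsf{DGCat}}}
\newcommand{\Vect}{\textnormal{\textsf{Vect}}}
\newcommand{\Alg}{\textnormal{\textsf{Alg}}}
\newcommand{\Disk}{\textnormal{\textsf{Disk}}}
\newcommand{\Disj}{\textnormal{\textsf{Disj}}}
\newcommand{\deloop}{\textnormal{\textsf{B}}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[subsubsection]{Theorem}
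\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheoremstyle{void}{}{}{}{}{\bfseries}{.}{ }
  {\thmname{#1}\thmnumber{#2}\thmnote{ {\mdseries\textit{#3}}}}
\theoremstyle{void}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{Integrating the quantum torus with abelian sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Zhao attach an $\mathbb E_M$-category $\mathrm{Rep}_q(\check T)$ to an oriented surface $M$, a local system of lattices $\Lambda$, and a level $q$. They identify its factorization homology with the category of $q$-twisted local systems on $\Gamma_c(M,\textsf B^2\Lambda)$. We give a short proof of this theorem which does not appeal to nonabelian Poincar\'e duality. It rests on one colimit of abelian sheaves on $M$, which is independent of $q$ and is computed on stalks.
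\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The Betti quantum geometric Langlands conjecture of Ben-Zvi and Nadler compares twisted sheaves on $\Bun_G$ with the factorization homology of a quantum group (\emph{cf.}~\cite[Conjecture 4.27]{BZN}, and \cite{Bog} for a construction of the comparison functor). Chen and Zhao \cite{CZ} prove a version of it for tori. Their main theorem is topological: for an oriented $2$-manifold $M$, a local system of lattices $\Lambda$ on $M$, and a pointed morphism $q:\deloop^2\Lambda\to\deloop^4\Cx$ over $M$, there is a canonical equivalence of DG categories
\begin{equation}\label{eq-intro}
\int_M\Rep_q(\check T)\simeq\LS_q(\Gamma_c(M,\deloop^2\Lambda)).
\end{equation}

The category $\Rep_q(\check T)$ is a relative tensor product built from the fiber $\mathscr H_q$ of $q$. The proof in \cite[Theorem 3.1.3]{CZ} moves $\int_M$ through this tensor product and integrates the factors separately. It then identifies the resulting module structure by computing the factorization homology of commutative algebras. Since $\mathscr H_q$ is in general not an infinite loop space, this route requires the nonabelian Poincar\'e duality of Salvatore, Segal, and Lurie (\emph{cf.}~\cite[Theorem 5.5.6.6]{HA}).

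The point of this note is that $\mathscr H_q$ never has to be integrated. The twist on the right of \eqref{eq-intro} is a single gerbe on $\Gamma_c(M,\deloop^2\Lambda)$, and all the local twists are restrictions of it. Only the base of the gerbe has to be assembled from disks, and the base is abelian.

\subsection*{Contents of this note}

Let $U\subset M$ range over finite disjoint unions of open disks. We prove two statements:
\begin{enumerate}
\item the value of $\Rep_q(\check T)$ on $U$ is the category of twisted local systems on $\Gamma_c(U,\deloop^2\Lambda)$ (Proposition \ref{prop-local});
\item the space $\Gamma_c(M,\deloop^2\Lambda)$ is the colimit of the spaces $\Gamma_c(U,\deloop^2\Lambda)$ (Proposition \ref{prop-descent}).
\end{enumerate}
Forming twisted local systems preserves colimits, so \eqref{eq-intro} follows (Theorem \ref{thm-main}). We take definitions from \cite{CZ}, but no results. We use neither nonabelian Poincar\'e duality, nor the monoidality of $\int_M$, nor its computation on commutative algebras.

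Several ingredients have a history. Statement (2) is known: it is the Eilenberg--MacLane case from which Lurie's proof of nonabelian duality proceeds by Postnikov induction (\emph{cf.}~\cite[Proposition 5.5.6.16]{HA}). We prove it in full. The use of siftedness to pass from complexes to spaces is borrowed from there and from Bandklayder's proof of the Dold--Thom theorem \cite{Ban}. That a twisting construction commutes with factorization homology is the theme of Klang's work on Thom spectra \cite{Kla}, which extends \cite{BCS}. Her argument goes through the multiplicative properties of the Thom functor, which we do not need. Finally, Lemma \ref{lem-twist}(2) is a form of the change of structure group performed globally in \cite{CZ}. What we add is the reduction of \eqref{eq-intro} to the abelian statement (2), obtained by making that change on disks, before integrating.

\section{Preparation}

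We fix an oriented $2$-manifold $M$. ``Space'' means $\infty$-groupoid, limits and colimits are $\infty$-categorical, and $\Cx$ is a discrete group. We write $\Vect$ for the derived $\infty$-category of $\mathbf C$-vector spaces and $\DGCat$ for the $\infty$-category of presentable $\Vect$-modules.

\subsection{Factorization homology}

\begin{void}\label{void-disks}
Let $\Disk_{/M}$ be the $\infty$-category of finite disjoint unions of copies of $\reals^2$ embedded in $M$. Let $\Disj(M)$ be the poset of open subsets of $M$ homeomorphic to such a union. The empty union is allowed in both. We use two facts from the construction of factorization homology (\emph{cf.}~\cite[Propositions 5.5.2.13, 5.5.2.15]{HA}): restriction along $\Disj(M)\to\Disk_{/M}$ does not change colimits, and $\Disk_{/M}$ is sifted.
\end{void}

\begin{void}\label{void-evaluation}
Let $\mathscr O$ be $\Spc$ or $\DGCat$. An $\mathbb E_M$-algebra $\mathscr A$ in $\mathscr O$ defines a functor on $\Disk_{/M}$, whose value on a union of disks $U=\bigsqcup_iU_i$ is $\mathscr A(U)=\bigotimes_i\mathscr A(U_i)$. Factorization homology is the colimit of this functor, so
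\begin{equation}\label{eq-integral}
\int_M\mathscr A\simeq\colim_{U\in\Disj(M)}\mathscr A(U).
\end{equation}

Tensor products and geometric realizations of $\mathbb E_M$-algebras are formed disk by disk (\emph{cf.}~\cite[Example 3.2.4.4, Proposition 3.2.3.1]{HA}), and geometric realizations in $\mathscr O$ commute with finite tensor products. Hence the evaluation functor $\Alg_{\mathbb E_M}(\mathscr O)\to\Fun(\Disj(M),\mathscr O)$ preserves relative tensor products.

A commutative algebra $A$ in $\mathscr O$ defines an $\mathbb E_M$-algebra $A_M$ with $A_M(U)=A^{\otimes\pi_0U}$. Multiplication gives a map $A_M(U)\to A$, natural in $U$ and in $A$.
\end{void}

\subsection{Compactly supported sections}

\begin{void}
For $\mathscr X:\Sing M\to\Spc_*$ and an open subset $U\subset M$, put
\[
\Gamma_c(U,\mathscr X):=\colim_{K\subset U\text{ compact}}\fib\bigl(\Gamma(M,\mathscr X)\to\Gamma(M\setminus K,\mathscr X)\bigr).
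\]
This is covariant in $U$, by extension by zero. It preserves finite limits in $\mathscr X$, because the colimit is filtered. Its restriction to $\Disj(M)$ underlies an $\mathbb E_M$-algebra in spaces, denoted by $\Omega_M(\mathscr X)$ (\emph{cf.}~\cite[Definition 5.5.6.2, Remark 5.5.6.3]{HA}).
\end{void}

\begin{void}\label{void-sheaves}
Let $\mathscr D(M)$ be the derived $\infty$-category of abelian sheaves on $M$. The functor $\RG_c(M,\cdot)$ on $\mathscr D(M)$ preserves colimits: it is exact, and it preserves direct sums because the functors $H^i_c(M,\cdot)$ do so and vanish for $i>2$ (\emph{cf.}~\cite[Chapters II, III]{KS}).

Let $L$ be a locally constant sheaf of abelian groups, and let $L_U\subset L$ be the extension by zero of $L|_U$. We regard complexes of abelian groups as spectra. The comparison of singular and sheaf cohomology gives, naturally in $U$,
\begin{equation}\label{eq-sheaf}
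\Gamma_c(U,\deloop^kL)\simeq\Omega^\infty\bigl(\RG_c(U,L)[k]\bigr),\qquad\RG_c(U,L)\simeq\RG_c(M,L_U).
\end{equation}
\end{void}

\begin{void}[Local trace]\label{void-local-trace}
For $U\in\Disj(M)$, the complex $\RG_c(U,L)$ is concentrated in degree $2$, and the orientation identifies $H^2_c(U,L)$ with $H_0(U,L)=\bigoplus_iL(U_i)$. This is a natural isomorphism of functors to the ordinary category of abelian groups, so it gives an isomorphism of diagrams on $\Disj(M)$:
\begin{equation}\label{eq-local-trace}
\RG_c(U,L)[k]\simeq H_0(U,L)[k-2].
\end{equation}
For $L=\Cx$ and $k\ge2$, applying $\Omega^\infty$ yields the \emph{local trace} $\Omega_M(\deloop^k\Cx)\simeq(\deloop^{k-2}\Cx)_M$. The local trace for $k=3$ is obtained by looping the one for $k=4$.
\end{void}

\subsection{Coefficients}

\begin{void}
For a space $Y$, put $\LS(Y):=\lim_Y\Vect$, made covariant in $Y$ by the left adjoints of pullbacks. Passing to left adjoints turns this limit into the colimit $\colim_Y\Vect$ in $\DGCat$. Thus $\LS:\Spc\to\DGCat$ is the operation of tensoring the unit with a space. In particular, it is symmetric monoidal and preserves colimits.

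The tautological line on $\deloop\Cx$ defines a morphism $\chi:\LS(\deloop\Cx)\to\Vect$ of commutative algebras in $\DGCat$.
\end{void}

\begin{void}[Twisted local systems]
Consider a diagram
\[
Y\xrightarrow{\ f\ }Z\xrightarrow{\ t\ }\deloop^2\Cx,
\]
where $t$ is a homomorphism of grouplike $\mathbb E_\infty$-spaces and $f$ is any map of spaces. The group $\Omega Z$ acts on $\fib(f)$, and $\LS(\Omega Z)$ acts on $\Vect$ through $\chi\circ\LS(\Omega t)$. We set
\[
\Tw(f,t):=\LS(\fib(f))\otimes_{\LS(\Omega Z)}\Vect.
\]
This is functorial in the diagram $(f,t)$. For a map $\kappa:Y\to\deloop^2\Cx$, the category of \emph{$\kappa$-twisted local systems} is $\LS_\kappa(Y):=\Tw(\kappa,\id)$.
\end{void}

\begin{lem}\label{lem-twist}
Fix $t:Z\to\deloop^2\Cx$ as above.
\begin{enumerate}
\item The functor $\Tw(\cdot,t):\Spc_{/Z}\to\DGCat$ preserves colimits.
\item If $Z$ is connected, the functor $\Tw(f,t)\to\LS_{t\circ f}(Y)$ induced by $t$ is an equivalence for every $f:Y\to Z$.
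\end{enumerate}
\end{lem}

\begin{proof}
(1) The category $\Tw(f,t)$ is the geometric realization of a Bar complex with terms $\LS(\fib(f)\times(\Omega Z)^n)$. Each term preserves colimits in $f$, since base change in $\Spc$ and $\LS$ both do.

(2) Both sides preserve colimits in $f$, by (1). Every space is a colimit of points and $Z$ is connected, so we may assume that $f$ is the base point of $Z$. The functor is then
\[
\LS(\Omega Z)\otimes_{\LS(\Omega Z)}\Vect\to\LS(\deloop\Cx)\otimes_{\LS(\deloop\Cx)}\Vect,
\]
which is the identity of $\Vect$.
\end{proof}

\section{Local constructions}

From now on, $\Lambda$ is a locally constant sheaf of finite free $\integers$-modules on $M$, and $q:\deloop^2\Lambda\to\deloop^4\Cx$ is a morphism in $\Fun(\Sing M,\Spc_*)$.

\subsection{The quantum torus}

\begin{void}
We recall the definition of \cite[\S2.2]{CZ}. The fiber $\mathscr H_q$ of $q$ carries an action of $\deloop^3\Cx$, so $\Omega_M(\mathscr H_q)$ carries an action of $\Omega_M(\deloop^3\Cx)$. The local trace and $\chi$ give a morphism
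\begin{equation}\label{eq-character}
\LS(\Omega_M(\deloop^3\Cx))\simeq\LS(\deloop\Cx)_M\xrightarrow{\chi_M}\Vect_M.
\end{equation}
The \emph{quantum torus} is the $\mathbb E_M$-algebra in $\DGCat$
\begin{equation}\label{eq-definition}
\Rep_q(\check T):=\LS(\Omega_M(\mathscr H_q))\otimes_{\LS(\Omega_M(\deloop^3\Cx))}\Vect_M.
\end{equation}
\end{void}

\subsection{Its values on disks}

\begin{void}
For any open subset $U\subset M$, we abbreviate
\[
Y(U):=\Gamma_c(U,\deloop^2\Lambda),\qquad Z(U):=\Gamma_c(U,\deloop^4\Cx),
\]
and write $q_U:Y(U)\to Z(U)$ for the map induced by $q$. For $U\in\Disj(M)$, the local trace followed by multiplication gives a homomorphism, natural in $U$:
\begin{equation}\label{eq-cocone}
t_U:Z(U)\simeq(\deloop^2\Cx)^{\pi_0U}\to\deloop^2\Cx.
\end{equation}
\end{void}

\begin{prop}\label{prop-local}
There is a canonical isomorphism of functors of $U\in\Disj(M)$:
\[
\Rep_q(\check T)(U)\simeq\LS_{t_U\circ q_U}(Y(U)).
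\]
\end{prop}

\begin{proof}
All identifications below are between diagrams on $\Disj(M)$. By \S\ref{void-evaluation}, evaluating \eqref{eq-definition} gives
\[
\Rep_q(\check T)(U)\simeq\LS(\Gamma_c(U,\mathscr H_q))\otimes_{\LS(\Gamma_c(U,\deloop^3\Cx))}\Vect.
\]
As $\Gamma_c$ preserves finite limits, the space $\Gamma_c(U,\mathscr H_q)$ with its action of $\Gamma_c(U,\deloop^3\Cx)$ is $\fib(q_U)$ with its action of $\Omega Z(U)$.

The value of \eqref{eq-character} on $U$ is the local trace followed by $\chi^{\otimes\pi_0U}$. Since $\chi$ is a morphism of commutative algebras, $\chi^{\otimes\pi_0U}$ is multiplication followed by $\chi$. Hence the value of \eqref{eq-character} on $U$ is $\chi\circ\LS(\Omega t_U)$, and
\[
\Rep_q(\check T)(U)\simeq\Tw(q_U,t_U).
\]
The space $Z(U)\simeq(\deloop^2\Cx)^{\pi_0U}$ is connected, so Lemma \ref{lem-twist}(2) concludes the proof.
\end{proof}

\section{Global constructions}

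\subsection{Descent to disks}

\begin{prop}\label{prop-descent}
Let $L$ be a locally constant sheaf of abelian groups on $M$, and let $k\ge2$. Then extension by zero induces an isomorphism of spaces
\[
\colim_{U\in\Disj(M)}\Gamma_c(U,\deloop^kL)\simeq\Gamma_c(M,\deloop^kL).
\]
\end{prop}

\begin{proof}
We first show that $\colim_UL_U\to L$ is an isomorphism in $\mathscr D(M)$. This can be checked on the stalk at each $x\in M$. Let $P_x\subset\Disj(M)$ consist of those $U$ which contain $x$. The diagram $U\mapsto(L_U)_x$ is constant with value $L_x$ on the upward closed subset $P_x$, and vanishes elsewhere. It is therefore left Kan extended from $P_x$, and its colimit is $\colim_{P_x}L_x$. The poset $P_x$ is nonempty, and the intersection of two of its members contains a disk around $x$. So $P_x$ is cofiltered, hence weakly contractible, and the colimit is $L_x$.

Put $E(U):=\RG_c(U,L)[k]$. Applying $\RG_c(M,\cdot)[k]$, which preserves colimits (\emph{cf.}~\S\ref{void-sheaves}), we obtain an isomorphism of spectra
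\[
\colim_{U\in\Disj(M)}E(U)\simeq E(M).
\]
By \eqref{eq-sheaf}, it remains to see that $\Omega^\infty$ preserves this colimit.

By \eqref{eq-local-trace}, the diagram is $U\mapsto H_0(U,L)[k-2]$. It takes values in connective spectra, as $k\ge2$. It also extends to $\Disk_{/M}$, because $H_0(\cdot,L)$ is a functor on all spaces over $\Sing M$. By \S\ref{void-disks}, its colimit may be computed over the sifted $\infty$-category $\Disk_{/M}$, both before and after applying $\Omega^\infty$. Finally, $\Omega^\infty$ preserves sifted colimits of connective spectra (\emph{cf.}~\cite[Proposition 1.4.3.9]{HA}).
\end{proof}

\subsection{The equivalence}

\begin{void}[Global trace]\label{void-global-trace}
Proposition \ref{prop-descent} for $L=\Cx$ and $k=4$ says that $Z(M)$ is the colimit of the $Z(U)$. The cocone \eqref{eq-cocone} thus determines a map
\[
\tau:Z(M)\to\deloop^2\Cx,
\]
characterized by the property that its restrictions to the $Z(U)$ form this cocone.

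This is the global trace of \cite[\S1.2]{CZ}. Indeed, the latter identifies $Z(M)$ with $\colim_UZ(U)$ by extension by zero, applies the local trace, and then applies the fold map $\int_M(\deloop^2\Cx)_M\to\deloop^2\Cx$, whose restriction to $U$ is multiplication. It is also the map induced by the usual integration $\RG_c(M,\Cx)[2]\to\Cx$, which has the same restrictions.

Put $\kappa:=\tau\circ q_M:Y(M)\to\deloop^2\Cx$. As in \cite[\S3.1]{CZ}, we define
\[
\LS_q(\Gamma_c(M,\deloop^2\Lambda)):=\LS(\fib(\kappa))\otimes_{\LS(\deloop\Cx)}\Vect=\LS_\kappa(Y(M)).
\]
\end{void}

\begin{thm}[Chen--Zhao]\label{thm-main}
Extension by zero induces an equivalence of DG categories
\[
\int_M\Rep_q(\check T)\simeq\LS_q(\Gamma_c(M,\deloop^2\Lambda)).
\]
\end{thm}

\begin{proof}
The functoriality of $\Gamma_c$ and the definition of $\tau$ give a commutative diagram, natural in $U\in\Disj(M)$:
\[
\begin{tikzcd}
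Y(U)\ar[r,"q_U"]\ar[d] & Z(U)\ar[r,"t_U"]\ar[d] & \deloop^2\Cx\ar[d,equal]\\
Y(M)\ar[r,"q_M"] & Z(M)\ar[r,"\tau"] & \deloop^2\Cx
\end{tikzcd}
\]
It is a cocone from the objects $(Y(U),t_U\circ q_U)$ to $(Y(M),\kappa)$ in $\Spc_{/\deloop^2\Cx}$. Colimits in this $\infty$-category are computed on underlying spaces, so it is a colimit cocone by Proposition \ref{prop-descent} for $L=\Lambda$ and $k=2$. Therefore
\[
\int_M\Rep_q(\check T)\simeq\colim_{U\in\Disj(M)}\LS_{t_U\circ q_U}(Y(U))\simeq\LS_\kappa(Y(M)),
\]
where the first equivalence is \eqref{eq-integral} together with Proposition \ref{prop-local}, and the second is Lemma \ref{lem-twist}(1) for $t=\id$.
\end{proof}

\begin{rem}
The proof makes no choice beyond the given orientation. It uses no finiteness condition on $M$, and it applies to any locally constant sheaf of abelian groups in place of $\Lambda$.
\end{rem}

\begin{rem}
Suppose that $M$ underlies a smooth projective connected complex curve, and that $\Lambda$ is the sheaf of cocharacters of a torus $T$ over it. Then $Y(M)$ is the homotopy type of $\Bun_T$, and Theorem \ref{thm-main} gives the Ben-Zvi--Nadler conjecture for $T$ in the form of \cite[\S3.2]{CZ}. That deduction is unchanged, and we do not repeat it.
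\end{rem}

\end{document}
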